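# Sharp Thresholds for Enhanced Quantum Transport in Multiplex Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stacking disordered networks into a multiplex has been proposed as a way around Anderson localization, with the best transport expected for equal couplings within and between the layers. We prove when this works. For $M$ Anderson chains of $N$ nodes, the mean time $\tau$ to reach the traps changes from stretched exponential to polynomial at $M=N^3$ and $V^\perp/V^\parallel=N^4$, up to logarithmic factors. Above both thresholds, every initial state is trapped in a mean time $O(N^3)$. With fewer layers, the best coupling gives $\ln\tau\sim N/M^{1/3}$, again up to logarithms. Equal couplings give $\ln\tau\geq cN/\ln^3N$ for any number of layers. For layers drawn from an arbitrary random graph ensemble, we find the exact long-time survival probability at large $M$. It does not depend on the couplings.

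*Introduction* – Many systems are described by several networks on the same set of nodes, joined layer by layer into a multiplex [1]. When an excitation moves coherently on such a structure, the efficiency of transport can be measured by attaching traps and recording how long the excitation survives [2]. Disorder makes this time very long, because localized states [3] hardly touch the traps.

Mülken [4] proposed that multiplexing removes this obstacle. Using perturbative arguments and numerics for layers of ten nodes, he concluded that the survival probability and the global mean first passage time (gMFPT) fall with the number of layers when $V^\perp\approx V^\parallel$, and change little when either coupling dominates. The dependence on the layer size was not studied. It is this dependence that decides whether localization has been overcome.

Several other results bear on the question. Weinmann and Evangelou [5] found, numerically and perturbatively, that $M$ strongly coupled chains act like one chain with disorder variance proportional to $1/M$. Combined with the band-edge scaling of Derrida and Gardner [6], this suggests the length $M^{1/3}$ that appears below. Sadel [7] proved delocalization by a related averaging on antitrees. For weak disorder there are rigorous delocalization estimates in the bulk of the spectrum [8–10]. The bulk localization length across a stack of Gaussian matrices is also known [11], and a recent preprint establishes pure point spectrum for the planar model with uniform site disorder [12]. These results do not give upper bounds on the gMFPT, which requires control of the trap amplitude of every state, including those at the band edges.

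Here we prove upper and lower bounds on the gMFPT of the Anderson multiplex of Ref. [4], at fixed disorder strength, for all couplings and all numbers of layers. They show that multiplexing turns an exponential trapping time into a polynomial one, and they locate the transition. For large layers it occurs at strong interlayer coupling. We use neither an expansion in the trapping rate nor a cut-off on the decay rates.

*Concept* – The state $|j,m\rangle$ belongs to node $j\le N$ of layer $m\le M$, and $D=NM$. We set $V^\parallel=1$ and $v=V^\perp/V^\parallel>0$. The Hamiltonians without and with traps are

$$H=H^\parallel+vT,\qquad H_\Gamma=H-i\Gamma P,\qquad 0<\Gamma\le1. \tag{1}$$

Here $H^\parallel=\bigoplus_m h_m$ consists of the real symmetric layer Hamiltonians, $T$ is the adjacency matrix of the path $1,\dots,M$ acting on $m$, and $P=\sum_m|N,m\rangle\langle N,m|$. We call the nodes with a given $j$ a column, and write $\psi_j\in\mathbb C^M$ for the part of $\psi$ on it.

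The propagator $U_t=e^{-iH_\Gamma t}$ is a contraction, and the mean survival probability is $\Pi(t)=D^{-1}\operatorname{Tr}U_t^\dagger U_t$. Write the eigenvalues of $H_\Gamma$ as $E_l-i\gamma_l$. Those with $\gamma_l=0$ belong to dark states [13], that is, to eigenvectors of $H$ with $P\psi=0$. Their span reduces $H_\Gamma$, so $\Pi_\infty=\lim_{t\to\infty}\Pi(t)$ is its dimension divided by $D$.

If $\Pi_\infty=0$, we put $X=\int_0^\infty U_t^\dagger U_t\,dt$ and

$$\tau=\int_0^\infty\Pi(t)\,dt=\frac{\operatorname{Tr}X}{D},\qquad \tau_{\max}=\|X\|.$$

Thus $\tau$ is the gMFPT, and $\tau_{\max}$ is the mean trapping time of the worst initial state. Reference [4] evaluates $\tau$ as $\tau_{\rm ev}=D^{-1}\sum_l(2\gamma_l)^{-1}$, which neglects the non-orthogonality of the eigenvectors. The following lemma relates these times. It uses standard arguments, cf. Refs. [14,15].

**Lemma.** Let $\Pi_\infty=0$, $G(z)=(H_\Gamma-z)^{-1}$ and $R=\sup_{E\in\mathbb R}\|G(E)\|$. Then

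$$\tau_{\rm ev}\le\tau\le\tau_{\max}\le2R\le12D\,\tau_{\rm ev}. \tag{2}$$

*Proof.* The first inequality is Schur's inequality for $U_t$, and the second is immediate. For $\eta=1/R$, the resolvent identity gives $\|G(E)\psi\|\le2\|G(E+i\eta)\psi\|$. By Plancherel's theorem,

$$\langle\psi,X\psi\rangle\le4\int_0^\infty e^{-2\eta t}\|U_t\psi\|^2dt\le2R\|\psi\|^2 .$$

Finally, $G=G(E)$ has $\operatorname{Im}G=\Gamma G^\dagger PG\geq0$. Choose an orthonormal basis in which $G$ is triangular. The diagonal entries have moduli at most $1/\gamma_l$. The remainder has Hilbert–Schmidt norm at most $\sqrt2\|\operatorname{Im}G\|_{\rm HS}\le\sqrt2\operatorname{Tr}\operatorname{Im}G$. Hence $R\le3\sum_l1/\gamma_l$. ∎

*General Results* – We begin with $\Pi_\infty$ for topological disorder.

**Theorem 1.** Let the layers be drawn independently from a fixed distribution whose support $\mathcal A$ is a finite set of real symmetric $N\times N$ matrices. Let $\mathcal D\subset\mathbb C^N$ be the largest subspace that is orthogonal to $|N\rangle$ and invariant under every $h\in\mathcal A$. With probability at least $1-Ce^{-cM}$,

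$$\Pi_\infty=\frac{\dim\mathcal D}{N}\qquad\text{simultaneously for all }v>0. \tag{3}$$

The constants $c,C>0$ depend only on the layer distribution, and through it on $N$.

*Proof.* The space $\mathcal D\otimes\mathbb C^M$ is spanned by dark states. Restricting to $\mathcal D^\perp$, we may assume $\mathcal D=0$, and we must exclude all dark states.

Let $\psi^m$ be the part of an eigenvector in layer $m$, with $\psi^0=\psi^{M+1}=0$. The pairs $z_m=(\psi^{m+1},\psi^m)$ obey

$$z_m=S_{h_m}z_{m-1},\qquad S_h=\begin{pmatrix}(E-h)/v&-1\\1&0\end{pmatrix}.$$

The matrices $S_h$ are invertible. For a dark state, all $z_m$ are therefore nonzero and lie in $\mathcal Z=\{(x,y):x_N=y_N=0\}$. Call a finite sequence of layers *bright* at $(E,v)$ if no nonzero vector of $\mathcal Z$ stays in $\mathcal Z$ throughout that sequence.

Fix $(E,v)$, and let $\mathcal S$ be the space of vectors that stay in $\mathcal Z$ along every sequence. It is invariant under each $S_h$, hence under $S_h^{-1}$, and hence under

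$$S_h+S_h^{-1}=\frac{E-h}{v}\oplus\frac{E-h}{v}.$$

The components of the vectors in $\mathcal S$ thus span a common invariant subspace orthogonal to $|N\rangle$. So $\mathcal S=0$. If a nonzero vector survives a given sequence, we can therefore append layers that expel it from $\mathcal Z$. This lowers the dimension of the surviving space, and repetition gives a bright sequence.

The parameters at which a given sequence is not bright form the common zero set of certain minors, which are polynomials in $E/v$ and $1/v$. By Hilbert's basis theorem, the intersection of these sets over all sequences is already attained by finitely many. The concatenation of those sequences is bright for all $E$ and all $v>0$. If it has length $s$ and probability $q>0$, it is absent from the multiplex with probability at most $(1-q)^{\lfloor M/s\rfloor}$. ∎

Our main result concerns $\tau$. As in Ref. [4], let every layer be a chain in which nodes $j$ and $j+1$ are coupled by

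$$J_{j,m}=1+\sigma\omega_{j,m},$$

with independent standard normal $\omega_{j,m}$ and fixed $\sigma>0$. Define

$$\ell=\max\{1,\min(M^{1/3},v^{1/4})\},\qquad \xi=\frac N\ell,\qquad \chi=\min\Big\{\xi^{1/3},\,\ell,\,\frac M{\ell^3}\Big\}, \tag{4}$$

and put $L=\ln N$ and $\Lambda=\ln(NM+v)$. From now on, constants depend only on $\sigma$. The constants $c,C>0$ may change from line to line.

**Theorem 2.** Let $N\geq C$, $M\geq1$ and $v>0$. Then $\Pi_\infty=0$ almost surely, and the following bounds hold.

(i) If $\xi\geq CL^4$, then with probability at least $1-C/L$,

$$\tau\geq\exp(c\,\xi/L^3). \tag{5}$$

(ii) With probability at least $1-C/N$,

$$\tau\le\tau_{\max}\le\frac{CN^3}{\Gamma}\exp(C\Lambda^4\,\xi\chi). \tag{6}$$

Up to logarithms, both bounds change character at $\ell=N$. Their exponents also agree up to logarithms when $\chi=1$ and $\xi$ is large, which covers $v\geq M^{4/3}$ and $v\le1$.

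The statement on $\Pi_\infty$ follows by writing $f=(H_\Gamma-E)\psi$ in columns:

$$f_j=J_{j-1}\psi_{j-1}+J_j\psi_{j+1}+(vT-E-i\Gamma\delta_{jN})\psi_j, \tag{7}$$

where $J_j=\operatorname{diag}_m(J_{j,m})$ and $\psi_0=\psi_{N+1}=0$. Almost surely all $J_j$ are invertible, so $f=0$ and $\psi_N=0$ force $\psi=0$.

**(i) Proof of the lower bound.** We construct states whose energy lies above the whole spectrum of a wide region around the traps.

*Step 1: geometry.* Put $a=\lceil\sqrt v\rceil$ and $M_0=\min(M,Na)$. Since $\ell\le N$, we have $M_0\le N^3$. If $M_0<M$, this also gives $v\le N^4$.

Consider a *stack* of $M_0$ consecutive layers. Its *rim* consists of its traps, together with its first and last layers if $M_0<M$. We measure distances by $\max(|j-j'|,|m-m'|/a)$. With a large constant $C_0$, set

$$r=\lceil C_0\ell L\rceil,\qquad b=\lfloor N/L^2\rfloor,\qquad w=\min(M_0,2ra).$$

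We take the constant in the hypothesis of (i) much larger than $C_0$, so that $b\geq2r$. Either $M\le\ell^3$ or $a\le2\ell^2$, and in both cases $w\le4r\ell^2$.

The *frame* $S$ is the set of nodes of the stack within distance $b$ of the rim. A *box* is a rectangle of $2r$ columns and $w$ layers in the stack. For a set $B$ of nodes, $\lambda(B)$ is the largest eigenvalue of the restriction $H_B$. Except with probability $1/N$, all couplings in the stack satisfy $|J_{j,m}|\le J_*:=C\sqrt L$, where $J_*\geq1$.

*Step 2: reduction to boxes.* We use an IMS partition of unity [16]. For $i\in\mathbb Z$, take the function $\cos[\pi(j-ir)/2r]$ on $|j-ir|\le r$, extended by zero. If $w<M_0$, multiply these functions by the analogous functions of $m$, with $ra$ in place of $r$. The resulting cut-offs $\zeta$ satisfy $\sum\zeta^2=1$, and within the stack each is supported in a box.

The operator $\sum\zeta H\zeta$ is obtained from $H$ by multiplying $H^\parallel$ by $\cos(\pi/2r)$ and, if $w<M_0$, $vT$ by $\cos(\pi/2ra)$. The change has norm at most $5J_*/r^2$. Hence

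$$\lambda(S)\le\max_B\lambda(B)+5J_*/r^2, \tag{8}$$

with one box $B$ for each cut-off that meets $S$. There are at most $\nu:=CbM_0/(rw)$ such boxes. The stack itself contains at least $NM_0/(8rw)\geq cL^2\nu$ disjoint boxes.

*Step 3: fluctuations.* The variable $Y=\lambda(B)-2v\cos[\pi/(w+1)]$ has the same law for every box. Let $q=1/(L\nu)$, and choose $y_*$ with

$$\mathbb P(Y>y_*)\le q\le\mathbb P(Y\geq y_*).$$

The top eigenvector of the ordered box, used as a trial state, bounds $Y$ below by a Gaussian variable of mean $2\cos[\pi/(2r+1)]\geq1$. Since $q<1/2$, it follows that $y_*\geq1$.

Now $Y$ is the top eigenvalue of $H_B^\parallel$ minus a nonnegative operator that does not depend on $J$. Therefore $Y((1+\delta)J)\geq(1+\delta)Y(J)$ for $\delta>0$. We exploit this by a small dilation of the disorder, a device used for lower bounds on fluctuations in Ref. [17]. Take $\delta=(Lrw)^{-1/2}$. For large $C_0$,

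$$L\delta\le\frac18,\qquad \delta\geq\frac1{2r\ell\sqrt L}\geq\frac{10J_*}{r^2}.$$

For one bond, let $\varrho$ be the density of the law of $(1+\delta)J$ relative to that of $J$. With $u=1-(L-1)(2\delta+\delta^2)$, a Gaussian integral gives

$$\mathbb E\varrho^L=\frac{(1+\delta)^{1-L}}{\sqrt u}\exp\frac{L(L-1)\delta^2}{2\sigma^2u}\le e^{CL^2\delta^2}.$$

A box has at most $2rw$ random bonds, so the product of their densities has $L$th moment at most $e^{CL}$. Hölder's inequality yields

$$q\le C\,\mathbb P(Y\geq y_*+\delta)^{1-1/L}.$$

Since $\ln(1/q)\le CL$, we obtain $\mathbb P(Y\geq y_*+\delta)\geq cq$.

With probability at least $1-1/L$, all boxes in Eq. (8) have $Y\le y_*$. With probability at least $1-e^{-cL}$, one of the disjoint boxes has $Y\geq y_*+\delta$. So, except with probability $C/L$, the bound $|J_{j,m}|\le J_*$ holds and the top eigenvalue $E$ of the stack satisfies

$$E\geq\lambda(S)+5J_*/r^2. \tag{9}$$

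We call such a stack good.

*Step 4: tunneling.* Let $\psi$ be a normalized top eigenvector of a good stack. We apply the Combes–Thomas argument [18] with $F(x)=[b-\operatorname{dist}(x,\text{rim})]/r$ on $S$.

The Hermitian part of $e^FH_Se^{-F}$ has entries $H_{xy}\cosh[F(x)-F(y)]$. It differs from $H_S$ in norm by at most $2J_*/r^2+2v/(ra)^2\le4J_*/r^2$. By Eq. (9), the inverse of $e^F(E-H_S)e^{-F}$ has norm at most $r^2$.

The vector $(E-H_S)\psi|_S$ comes from the bonds between $S$ and the rest of the stack, so it is supported where $F\le1$. Its norm is at most $3N^4$, because interlayer bonds contribute only if $M_0<M$. Thus $\|e^F\psi|_S\|\le9N^6$, and $\psi$ has norm at most $9N^6e^{-b/r}$ on the rim. Extending $\psi$ by zero to the whole multiplex gives

$$\|(H_\Gamma-E)\psi\|\le\Delta:=27N^{10}e^{-b/r}.$$

By Duhamel's formula, $\|U_t\psi\|\geq1-\Delta t$. Hence $\langle\psi,X\psi\rangle\geq1/(3\Delta)$.

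There are $\lfloor M/M_0\rfloor$ disjoint stacks. By Markov's inequality, at least half of them are good, except with probability $C/L$. Their states are orthonormal, so

$$\tau\geq\frac1{12NM_0\Delta}\geq cN^{-14}e^{b/r}.$$

Since $b/r\geq\xi/(4C_0L^3)$, the hypothesis on $\xi$ absorbs the prefactor. ∎

**(ii) Proof of the upper bound.** We show that, for all real $E$ and all $\psi$, with $f=(H_\Gamma-E)\psi$,

$$\|\psi\|\le\Theta\big(N^2\|f\|+N^{3/2}\|P\psi\|\big),\qquad \Theta=Ce^{C\Lambda^4\xi\chi}. \tag{10}$$

The imaginary part of $\langle\psi,f\rangle$ gives $\Gamma\|P\psi\|^2\le\|\psi\|\|f\|$. So Eq. (10) implies $R\le2\Theta N^2+\Theta^2N^3/\Gamma$, and the Lemma gives Eq. (6).

We obtain Eq. (10) from an exponentially weighted, or Carleman, estimate. The disorder is absorbed by matrix concentration, a tool applied to random Schrödinger operators in Ref. [9].

*Step 1: parameters.* Except with probability $C/N$, all couplings satisfy $D^{-3}\le|J_{j,m}|\le D$. If $|E|\geq\|H\|+1$, the real part of $\langle\psi,f\rangle$ gives $\|\psi\|\le\|f\|$. We may thus assume $|E|\le2D+2v+1$. With a large constant $C_1$, put

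$$K=C_1\Lambda^3\chi+1/\xi,\qquad \mu_0=K/\ell .$$

Then $K\geq\max(1,\chi)$ and $\mu_0N=K\xi=1+C_1\Lambda^3\xi\chi$.

Suppose first that $\mu_0>1/2$. Solving Eq. (7) successively for $\psi_{N-1},\dots,\psi_1$ gives $\|\psi\|\le e^{C\Lambda N}(\|f\|+\|P\psi\|)$. Since $N<2\mu_0N$, this proves Eq. (10).

From now on $\mu_0\le1/2$. Then $\ell\geq2$, so $M\geq\ell^3$ and $\sqrt v\geq\ell^2$. Also $\chi<\ell$. Define

$$n=\Big\lceil\min\{\sqrt{2K\xi},\,7KM/\ell^3\}\Big\rceil,\qquad \kappa=\frac{\mu_0^2}n,\qquad \mu_i=\mu_0\Big(1+\frac in\Big),$$

for $0\le i\le n$. We have $n\le3\sqrt{\mu_0N}$. For either remaining value of $\chi$ we also have $n\le8K\chi$. Consequently,

$$\kappa\geq\frac1{3N^2},\qquad \kappa\geq\frac{C_1\Lambda^3}{8\ell^2}. \tag{11}$$

*Step 2: reflection and weight.* Extend $\psi$ to $j\in\mathbb Z$ as an odd function $\Psi$ that vanishes for $|j|>N$. Let $H_0$ be the ordered Hamiltonian on this infinite strip. Let $W$ contain the couplings $\omega_{j,m}$ on the original bonds and on their mirror images. Then

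$$(H_0+\sigma W-E)\Psi=\tilde f+g .$$

Here $\tilde f$ is the odd extension of $f$. The vector $g$ lives on the four columns $\pm N$ and $\pm(N+1)$, and has norm at most $\|P\psi\|$ on each. There is no source at $j=0$, because $\Psi$ is odd.

For $\mu\in\{\mu_0,\dots,\mu_n\}$, put $\phi=e^{\mu j}\Psi$ and $W_\mu=e^{\mu j}We^{-\mu j}$. We obtain

$$(p+\sigma W_\mu)\phi=e^{\mu j}(\tilde f+g),\qquad p=e^{\mu j}(H_0-E)e^{-\mu j}. \tag{12}$$

The matrix $T$ has eigenvalues $\epsilon_k=2\cos[k\pi/(M+1)]$, and its normalized eigenvectors have squared entries at most $2/M$. We call these eigenvectors channels. Since $|\epsilon_k-\epsilon_{k'}|\geq(k-k')^2/M^2$, an interval of length $d$ contains at most

$$1+M\sqrt{d/v} \tag{13}$$

of the numbers $e_k=E-v\epsilon_k$. In channel $k$, the operator $p$ is the Fourier multiplier $p_k(\theta)=2\cos(\theta+i\mu)-e_k$. We set

$$A=|p|+\kappa,\qquad d_k=\big||e_k|-2\cosh\mu\big|,\qquad I_k=\int_{-\pi}^{\pi}\frac{d\theta/2\pi}{|p_k(\theta)|+\kappa}.$$

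*Step 3: estimates on the multiplier.* By symmetry, take $e_k\geq0$ and $0\le\theta\le\pi$. Put $s=2\sin(\theta/2)$ and $y=2-e_k/\cosh\mu$. Then $y\le2$, $d_k/2\le|y|\le d_k$, and

$$\operatorname{Re}p_k=(y-s^2)\cosh\mu,\qquad |\operatorname{Im}p_k|=2s\cos(\theta/2)\sinh\mu .$$

For $\theta\geq2\pi/3$ this gives $|p_k|\geq1$. For smaller $\theta$ it gives $2|p_k|\geq|s^2-y|+\mu s$, and there $d\theta\le2\,ds$. Treating $s^2\le|y|/2$ and $s^2>|y|/2$ separately, and using $\kappa\le\mu^2$, we find

$$|p_k|\geq\kappa/8\qquad\text{if }d_k\geq\kappa. \tag{14}$$

The substitution $s=\mu x$ gives

$$I_k\le1+\frac C\mu\int_0^\infty\frac{dx}{|x^2-z|+x+1/(4n)},\qquad z=\frac y{\mu^2}.$$

This integral is at most $C\ln(2n)$ for every $z$, and at most $C|z|^{-1/2}\ln(2+|z|)$ for $|z|\geq1/2$. If $d_k>4$, then $|e_k|>2\cosh\mu$, so $|p_k|\geq d_k$. Altogether,

$$I_k\le\begin{cases}C\ln(2n)/\mu&\text{for all }k,\\ C\Lambda/\sqrt{d_k}&\text{if }\mu^2\le d_k\le4,\\ 1/d_k&\text{if }d_k>4.\end{cases} \tag{15}$$

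We sum over $k$ using Eq. (13). The range $d_k\le\mu^2$ contributes at most $C\Lambda(1/\mu+M/\sqrt v)$, and so does each of the $O(\Lambda)$ dyadic ranges up to $4$. The remaining ranges form a geometric series bounded by $C(1+M/\sqrt v)$. Since $\mu\geq1/\ell$, every diagonal entry of $A^{-1}$ in the node basis is at most

$$\rho:=\frac2M\sum_kI_k\le C\Lambda^2\Big(\frac1{M\mu}+\frac1{\sqrt v}\Big)\le\frac{C\Lambda^2}{\ell^2}. \tag{16}$$

The constant here does not depend on $C_1$.

*Step 4: the disorder.* We use Theorem 1.5 of Ref. [19]. For fixed $D_1\times D_2$ matrices $Z_e$ and independent standard normal or Rademacher variables $\omega_e$, it states that

$$\mathbb P\Big(\Big\|\sum_e\omega_eZ_e\Big\|\geq x\Big)\le(D_1+D_2)\,e^{-x^2/2\Sigma}, \tag{17}$$

where $\Sigma=\max\{\|\sum Z_eZ_e^\dagger\|,\|\sum Z_e^\dagger Z_e\|\}$.

Split $W_\mu$ into four parts, according to the direction of the hop and to whether the bond is original or mirrored. Each part has the form $e^{\pm\mu}\sum_e\omega_e|x_e\rangle\langle y_e|$, with independent $\omega_e$, distinct $x_e$ and distinct $y_e$. The operators $Z_e=A^{-1/2}|x_e\rangle\langle y_e|A^{-1/2}$ act between two spaces of dimension at most $D$. Both $\sum Z_eZ_e^\dagger$ and $\sum Z_e^\dagger Z_e$ are bounded by $\rho A^{-1}$. By Eqs. (11) and (16),

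$$\Sigma\le\rho/\kappa\le C/(C_1\Lambda).$$

Apply Eq. (17) to every $\mu_i$ and to a grid of energies of spacing $\kappa$. There are at most $e^{C\Lambda}$ pairs, with $C$ independent of $C_1$. Moving $E$ by at most $\kappa/2$ changes the multiplier $A$ by at most a factor of two. So for large $C_1$, except with probability $1/N$,

$$\sigma\|A^{-1/2}W_\mu A^{-1/2}\|\le10^{-3} \tag{18}$$

for all $\mu_i$ and all energies under consideration. In particular, we may now choose $\mu$ depending on $\psi$ and $E$.

*Step 5: choice of the weight.* Let $\psi\ne0$ and $\phi_i=e^{\mu_ij}\Psi$. Let $Q_i$ project onto the channels that have $d_k<\kappa$ at $\mu=\mu_i$. The numbers $2\cosh\mu_i$ are at least $2\kappa$ apart, so the $Q_i$ are mutually orthogonal. We claim that, for some $i$,

$$\|(1-Q_i)\phi_i\|\geq\tfrac14\|\phi_i\|. \tag{19}$$

Every channel in one of the $Q_i$ has $2\le|e_k|\le2+6\mu_0^2$. By Eq. (13), there are at most $7KM/\ell^3$ such channels. If $n\geq7KM/\ell^3$, one of the $n+1$ projections vanishes, and the claim holds.

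Otherwise $n^2\geq2\mu_0N$. If Eq. (19) failed for every $i$, orthogonality of the $Q_i$ would give

$$|\langle\phi_i,\phi_{i+1}\rangle|\le\tfrac12\|\phi_i\|\|\phi_{i+1}\|.$$

The function $\Phi(\mu)=\ln\|e^{\mu j}\Psi\|$ is convex, and $|\Phi'|\le N$. In terms of $\Phi$, the last inequality implies

$$\ln2\le\Phi(\mu_i)+\Phi(\mu_{i+1})-2\Phi\Big(\frac{\mu_i+\mu_{i+1}}2\Big)\le\frac{\mu_0}{2n}\big[\Phi'(\mu_{i+1})-\Phi'(\mu_i)\big].$$

Summing over $i$ gives $n^2\ln2\le\mu_0N$, a contradiction. This proves the claim.

*Step 6: conclusion.* For the weight just chosen, Eqs. (14) and (19) give $\kappa\|\phi\|^2\le128\langle\phi,|p|\phi\rangle$. Therefore

$$\|A^{1/2}\phi\|^2\le129\langle\phi,|p|\phi\rangle\le129\|A^{1/2}\phi\|\,\|A^{-1/2}p\phi\|.$$

Insert Eq. (12) and absorb the disorder term by Eq. (18). A vector $x$ supported on one column has $\|A^{-1/2}x\|^2\le\max_kI_k\,\|x\|^2$. Hence

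$$\sqrt\kappa\,\|\psi\|\le\|A^{1/2}\phi\|\le Ce^{2\mu_0N}\Big(\kappa^{-1/2}\|f\|+\max_kI_k^{1/2}\,\|P\psi\|\Big).$$

Finally, $1/\kappa\le3N^2$ and $I_k/\kappa\le Cn\ln(2n)/\mu_0^3\le CN^3$. This proves Eq. (10). ∎

*Examples* – We first take the random networks of Ref. [4], with a fixed number of bonds placed uniformly among $N\geq3$ nodes. We allow any number of bonds other than none or all.

Let $x\in\mathcal D$. Then $(hx)_N=0$ for every admissible graph $h$. Given $j<N$, choose a graph that contains the bond $\{j,N\}$ but not $\{1,2\}$, and replace the first bond by the second. Subtracting the two conditions gives $x_j=0$. Thus $\mathcal D=0$, and Theorem 1 bounds the ensemble average by

$$\langle\Pi_\infty\rangle\le Ce^{-cM}\qquad\text{for every }V^\perp/V^\parallel>0.$$

The decrease reported in Ref. [4] near equal couplings therefore continues to zero, and it occurs at all couplings. A plateau at large $M$ can arise only from counting slowly decaying states as dark.

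Second, take Anderson layers with $M=\lceil N^\alpha\rceil$ and $v=N^\beta$, for fixed $\alpha\geq0$, $\beta\in\mathbb R$ and $\Gamma$. With probability tending to one as $N\to\infty$, Theorem 2 gives the following.

| Regime | Trapping time |
|---|---|
| $\alpha>3$ and $\beta>4$ | $\tau\le\tau_{\max}\le CN^3/\Gamma$ |
| $\alpha<3$ and $\beta\geq4\alpha/3$ | $\ln\tau=N^{1-\alpha/3+o(1)}$ |
| $0<\beta<\min(4,4\alpha/3)$ | $N^{1-\beta/4-o(1)}\le\ln\tau\le N^{\min\{1,(4-\beta)/3\}+o(1)}$ |
| $\beta\le0$ | $\ln\tau=N^{1+o(1)}$ |

By Eq. (2), the same table holds with $\tau_{\rm ev}$ in place of $\tau$. In the first row, every decay rate is at least $c\Gamma/N^3$. This is the order of the smallest weak-trapping rate of an ordered chain, $2\Gamma\sin^2[\pi/(N+1)]/(N+1)$. The other rows show that neither threshold exponent can be lowered. They also show that, for $0<\alpha<3$, the best exponent is attained exactly when $\beta\geq4\alpha/3$.

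At equal couplings $\ell=1$, and Eq. (5) gives $\ln\tau\geq cN/\ln^3N$ with no restriction on $M$. This is compatible with the gain seen at $N=10$ in Ref. [4], but it shows that this gain cannot make the gMFPT of large layers polynomial.

Third, the polynomial bound extends to topological disorder. For $\mu_0\le1/2$, the proof of (ii) uses the distribution of the couplings only through $|J_{j,m}|\le D$ and Eq. (17). It therefore applies when each $J_{j,m}$ is $0$ or $2$ with equal probability. A single such layer falls into short fragments, and its $\Pi_\infty$ tends to one. For $\alpha>3$ and $\beta>4$, the multiplex nevertheless has $\Pi_\infty=0$ and $\tau_{\max}\le CN^3/\Gamma$, with probability tending to one.

*Conclusions* – Multiplexing overcomes Anderson localization for every initial state once the number of layers exceeds $N^3$ and the coupling ratio exceeds $N^4$, up to logarithms. Both conditions are necessary for a polynomial gMFPT. With fewer layers, the optimal coupling divides the exponent of the gMFPT by $M^{1/3}$, again up to logarithms.

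Three questions remain open. For intermediate couplings, our two bounds on $\ln\tau$ differ, apart from logarithms, by a factor $\chi\le(N/\ell)^{1/3}$. The resulting power $4/3$ is familiar from quantitative unique continuation [20], and we do not know whether it is needed here. Next, the lower bound comes from states near the band edge, so typical states may be trapped much sooner than $\tau$ indicates. Finally, for random graph layers we have determined $\Pi_\infty$ but not the growth of $\tau$.
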